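\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\dx}{d^{\times}}
\newcommand{\wP}{\widetilde{\Phi}}
\newcommand{\FH}{(\mathcal{F}_{\Phi}^{(\pm)}H)}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\title[The twisted spectral moment formula]{The Twisted Spectral Moment Formula for $GL(3)\times GL(2)$ $L$-functions: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
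We give a short proof of Kwan's reciprocity formula for the first moment of $GL(3)\times GL(2)$ $L$-functions twisted by an arbitrary Hecke eigenvalue. We write the moment as a sum of values of functions on the real line and evaluate it by one contour shift, with $s$ already in the critical strip. The two main terms are a value at the origin and an integral over the line. An involution of $GL(3)$ exchanges them, so the off-diagonal main term needs no separate computation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Reciprocity}
Motohashi's formula \cite{Mo97} relates the fourth moment of the Riemann $\zeta$-function to the cubic moment of $GL(2)$ $L$-functions. Young \cite{Y11} and Blomer--Humphries--Khan--Milinovich \cite{BHKM20} found that an average over the characters modulo $p$ on the first side corresponds to a twist by the $p$-th Hecke eigenvalue on the second. Building on his untwisted formula \cite{Kw24}, Kwan \cite{Kw25} proved an exact identity of this kind for a cusp form $\Phi$ of $SL_3(\Z)$ and any twist $a\ge1$. With weights suppressed, it reads
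\[
\sum_{\phi}\lambda_\phi(a)L(\tfrac12,\phi\otimes\wP)
\ =\ (\text{two main terms})+\sum_{d\mid a}\ \sideset{}{^*}\sum_{\ell\bmod d}\int_{\R}\zeta\big(\tfrac12-it,\tfrac{\ell}{d}\big)\,L\big(\tfrac12+it,\pm\tfrac{\bar\ell}{d};\Phi\big)\,dt .
\]
Most of the effort in that proof goes into continuing the dual moment and identifying the second main term. The goal of this article is a proof that avoids both steps.

\subsection{Main Results}
Let $\Phi$ be a Hecke-normalized Maass cusp form of $SL_3(\Z)$ with Langlands parameters $\alpha\in(i\R)^3$ and Hecke eigenvalues $\lambda_\Phi(n)$. Its dual is $\wP(g):=\Phi({}^tg^{-1})$. Let $(\phi_j)$ be an orthogonal basis of the even Maass cusp forms of $SL_2(\Z)$, Hecke-normalized, with Laplace eigenvalues $\frac14-\mu_j^2$ and Hecke eigenvalues $\lambda_j(n)$. The letter $\Lambda$ denotes completed $L$-functions.

Fix $\eta>40$. The class $\mathcal C_\eta$ consists of the even holomorphic functions $H$ on $|\re\mu|<2\eta$ with $H(\mu)\ll e^{-2\pi|\mu|}$. For an integer $a\ge1$, the twisted moment is
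\begin{align}
\mathfrak M_a(s):={}&\sum_{j}H(\mu_j)\frac{\lambda_j(a)\Lambda(s,\phi_j\otimes\wP)}{\langle\phi_j,\phi_j\rangle}\nonumber\\
&+\int_{(0)}H(\mu)\frac{a^{\mu}\sigma_{-2\mu}(a)\Lambda(s+\mu,\wP)\Lambda(1-s+\mu,\Phi)}{|\Lambda(1+2\mu)|^2}\,\frac{d\mu}{4\pi i},\label{moment}
\end{align}
where $\sigma_{-2\mu}(a)=\sum_{d\mid a}d^{-2\mu}$. Its diagonal term is
\begin{align}
\mathcal D_a(s;\Phi):={}&\frac{a^{-s}}{4}\,L(2s,\Phi)\prod_{p^k\|a}\Big\{\overline{\lambda_\Phi}(p^k)-\frac{\overline{\lambda_\Phi}(p^{k-1})}{p^{2s}}\Big\}\nonumber\\
&\qquad\cdot\int_{(0)}\frac{H(\mu)}{|\Gamma(\mu)|^2}\prod_\pm\prod_{i=1}^3\Gamma_\R(s\pm\mu-\alpha_i)\,\frac{d\mu}{2\pi i}.\label{diag}
\end{align}
The dual side involves the Hurwitz $\zeta$-function and the additive twists $L(s_0,q;\Phi)=\sum_{n\ge1}\lambda_\Phi(n)e(nq)n^{-s_0}$, through
\begin{equation}\label{calL}
\mathcal L^{(a)}_\pm(s_0,s;\Phi):=\sum_{dr\mid a}\frac{d^{2s_0-1}\mu(r)}{r^{s_0}}\,\overline{\lambda_\Phi}\Big(\frac{a}{dr}\Big)\sum_{\substack{1\le\ell\le d\\(\ell,d)=1}}\zeta\Big(2s-s_0,\frac\ell d\Big)L\Big(s_0,\mp\frac{r\bar\ell}{d};\Phi\Big).
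\end{equation}
Here $\mu(r)$ is the M\"obius function and $\ell\bar\ell\equiv1\pmod d$.

\begin{thm}[{\cite[Theorem 1.1]{Kw25}}]\label{main}
Let $a\ge1$, $H\in\mathcal C_\eta$ and $\frac14<\re s<\frac34$. With the transforms $\mathcal F_\Phi^{(\pm)}$ of \eqref{transform},
\begin{align}
\mathfrak M_a(s)={}&\mathcal D_a(s;\Phi)+\mathcal D_a(1-s;\wP)\nonumber\\
&+\frac{a^{-s}}4\sum_\pm\int_{(1/2)}\mathcal L^{(a)}_\pm(s_0,s;\Phi)\,\FH(s_0,s)\,\frac{ds_0}{2\pi i}.\label{recip}
\end{align}
The spectral sum and all the integrals converge absolutely.
\end{thm}

This strip contains the strip $\frac14+\frac1{200}<\re s<\frac34$ of \cite{Kw25}.

\begin{rem}\label{norm}
We have corrected three normalizations in the arXiv text of \cite{Kw25}.
\begin{enumerate}
\item The Eisenstein eigenvalue is $a^{\mu}\sigma_{-2\mu}(a)$, as in Section 2.3 there. The theorem there has $a^{-\mu}$.
\item The factor $8$ in \eqref{transform} is missing from the displayed definition there. It compensates for the factor $1/8$ with which the transform enters in Section 4.1 there.
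\item The three terms on the right of \eqref{recip} appear there with $\frac12$ in place of $\frac14$. For the Petersson norm on the usual fundamental domain, this overall constant is $\frac14$. We derive it below and check it independently in Section \ref{check}.
\end{enumerate}
\end{rem}

\subsection{The Two Main Terms and the `Recipe'}
The recipe of \cite{CFKRS05} predicts the term $\mathcal D_a(1-s;\wP)$ by symmetry. In \cite{Kw25} it arises as a residue, and three separate arguments are needed to reach and recognize it:
\begin{enumerate}
\item the continuation of the dual moment, through a regularized Mellin--Barnes transform and Stirling estimates \cite[Sections 7--9]{Kw24};
\item an identity of Barnes type for the archimedean part of the residue \cite[Theorem 1.2]{Kw24};
\item a triple Dirichlet series for its arithmetic part \cite[Section 4.4]{Kw25}.
\end{enumerate}

We use none of them. We construct functions $f_c$ on $\R$, depending only on $c$ modulo $a$, such that $\mathfrak M_a(s)=\sum_{c\in\Z}f_c(c/a)$. They are averages of $\wP$ itself, so their smoothness and decay come directly from cuspidality, even in the critical strip. Mellin inversion gives
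\[
\mathfrak M_a(s)=f_0(0)+\sum_{c\bmod a}\int_\R f_c(x)\,dx+(\text{dual moment}).
\]
The first term is the original period averaged over the $(1,3)$ matrix entry. The second is the same period averaged over the $(3,2)$ entry. Inverse-transpose, followed by a Weyl conjugation, swaps these entries and sends $(s,\Phi)$ to $(1-s,\wP)$. This identifies the second main term for all $a$ at once.

The results we quote are classical, and all of them are also used in \cite{Kw25}. They are the spectral theorem for $SL_2(\Z)$, Kontorovich--Lebedev inversion, the Rankin--Selberg integral, and the basic properties of $GL(3)$ cusp forms and their $L$-series. No result of \cite{Kw24,Kw25} is assumed.

\subsection{Related Works}
The period of Section \ref{spectral}, its abelian Fourier expansion, and the coordinates of Section \ref{dualsec} are Kwan's \cite{Kw24,Kw25}. He treats the untwisted Eisenstein case in \cite{Kw23}, where the off-diagonal main terms are again evaluated by Barnes integrals.

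Wu \cite{Wu23} and Yang \cite{Ya25} prove adelic formulae over number fields, in much greater generality than ours. Wu's two degenerate terms are symmetrically placed residues of a double zeta integral, which he analyzes by extending the theory of Godement sections. Yang starts from a partial Fourier expansion, as we do, and reaches the same strip by meromorphic continuation. He also expresses the residual terms as integrals of the automorphic data. Both formulae are stated for general test vectors. To deduce \eqref{recip} from them, one must still choose vectors for $H$ and $a$ and evaluate the local integrals and residues. Related identities are obtained from the Kuznetsov formula in \cite{HK22,GHLN24}.

Our two devices are old. The contour shift is the one behind M\"untz's formula \cite[Section 2.11]{Ti86}. Trading one root subgroup for another and applying inverse-transpose is the mechanism of the functional equation for $L(s,\Phi)$ in \cite{JPSS79}. Our contribution is to apply both to Kwan's period before it is expanded in Whittaker functions.

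\section{Preliminary}

\subsection{Notations and Conventions}
We write $e(x)=e^{2\pi ix}$, $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$, $\Lambda(s)=\Gamma_\R(s)\zeta(s)$, $\Gamma_n=SL_n(\Z)$, $\dx y=dy/y$, $\sigma=\re s$ and $\sigma_0=\re s_0$. Implied constants may depend on $a$, $\Phi$ and $H$. With $E_{ij}$ the matrix units, put
\[
\n_{ij}(x)=I+xE_{ij},\qquad \n(u,v)=\n_{12}(u)\n_{13}(v),\qquad \y=\diag(y_0y_1,y_0,1),
\]
where $y_0,y_1>0$. The Lie algebra acts on functions by right differentiation. Integrals over $\Gamma_2\backslash\mathfrak h$ are taken over the usual fundamental domain with the measure $y^{-2}du\,dy$. Throughout, $\Psi:=\wP$.

\subsection{Whittaker Functions \& Transforms}
Let $W_\mu(y)=2\sqrt yK_\mu(2\pi y)$. For $H\in\mathcal C_\eta$, set
\begin{equation}\label{hdef}
h(y):=\int_{(0)}\frac{H(\mu)W_\mu(y)}{|\Gamma(\mu)|^2}\,\frac{d\mu}{4\pi i}.
\end{equation}
Kontorovich--Lebedev inversion \cite[Lemma 2.10]{Mo97} gives
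\begin{equation}\label{KL}
h(y)\ll\min(y,y^{-1})^\eta,\qquad\int_0^\infty h(y)W_\mu(y)\frac{dy}{y^2}=H(\mu)\quad(\mu\in i\R).
\end{equation}

Let $W=W_{-\alpha}$ be the completed Jacquet--Whittaker function of $GL_3(\R)$ with parameters $-\alpha$. Its value at $\y$ is given by the Vinogradov--Takhtadzhyan formula \cite[Chapter X]{Bu84}:
\[
W(y_0,y_1)=\frac14\int_{(c_0)}\int_{(c_1)}\frac{\prod_{i}\Gamma_\R(z_0+\alpha_i)\Gamma_\R(z_1-\alpha_i)}{\Gamma_\R(z_0+z_1)}\,y_0^{1-z_0}y_1^{1-z_1}\frac{dz_1\,dz_0}{(2\pi i)^2}
\]
for any $c_0,c_1>0$. We use this only to fix the normalization and to read off the bound
\begin{equation}\label{Wbound}
(y_0\partial_{y_0})^kW(y_0,y_1)\ll_{k,A_0,A_1}y_0^{A_0}y_1^{A_1}\qquad(k\ge0,\ A_0<1,\ A_1<1).
\end{equation}
The archimedean Rankin--Selberg integral \cite{Bu88} is, for $\sigma>1$ and $\mu\in i\R$,
\begin{equation}\label{bump}
\int_0^\infty\!\!\int_0^\infty W_\mu(y_1)W(y_0,y_1)(y_0^2y_1)^{s-\frac12}\frac{dy_0\,dy_1}{y_0y_1^2}=\frac14\prod_\pm\prod_{i=1}^3\Gamma_\R(s\pm\mu-\alpha_i).
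\end{equation}

With $\rho:=\sqrt{1+\xi^2}$, Kwan's transforms are
\begin{align}
\FH(s_0,s):=8\iiint_{(0,\infty)^3}&h(Z/\rho)\,W(X,Z)\,e(\pm X\xi)\nonumber\\
&\cdot\xi^{2s-s_0}\rho^{2s_0-s-\frac12}X^{s_0-1}Z^{s-\frac32}\,\dx\xi\,\dx X\,\dx Z.\label{transform}
\end{align}

\begin{lem}\label{Fhol}
In the region $0<\sigma_0<2\sigma<4$, the integral \eqref{transform} converges absolutely and is holomorphic. For fixed $\sigma_0$ and $\sigma$, it is $O((1+|s_0|)^{-6})$.
\end{lem}

\begin{proof}
Let $k\in\{0,6\}$. By \eqref{Wbound}, we have $(X\partial_X)^k\{W(X,Z)e(\pm X\xi)\}\ll\rho^kX^{A_0}Z^{A_1}$. Integrate by parts $k$ times in $X$ and use $h(Z/\rho)\ll(Z/\rho)^\eta$. The integrand is then
\[
\ll|s_0-1|^{-k}\cdot\xi^{2\sigma-\sigma_0}\rho^{2\sigma_0-\sigma-\frac12+k-\eta}\cdot X^{A_0+\sigma_0-1}\cdot Z^{A_1+\sigma-\frac32+\eta}.
\]
Take $A_0$ close to $1$ for $X\le1$ and very negative for $X>1$, and choose $A_1$ likewise. This majorant is integrable, locally uniformly in the region.
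\end{proof}

\subsection{Automorphic Forms of $GL(3)$}
We refer to \cite[Chapters 5--6]{Go06} for the facts in this paragraph. The form $\Psi$ is left invariant under $\Gamma_3$ and right invariant under $\R^\times O(3)$. It is Hecke-normalized, with parameters $-\alpha$ and eigenvalues $\overline{\lambda_\Phi}(n)$. Its Fourier--Whittaker periods
\[
\widehat\Psi_{(n,m)}(g):=\int_{[0,1]^3}\Psi\big(\n(u,v)\n_{23}(t)g\big)\,e(-mu-nt)\,du\,dv\,dt
\]
vanish if $mn=0$. Otherwise
\begin{equation}\label{coef}
\widehat\Psi_{(n,m)}(\n_{23}(t)\y)=e(nt)\,\frac{\mathcal B(|m|,|n|)}{|mn|}\,W(|n|y_0,|m|y_1),
\end{equation}
where the $\mathcal B(m,n)$ are the Fourier coefficients of $\Phi$. They satisfy
\begin{equation}\label{hecke}
\mathcal B(m,n)=\sum_{r\mid(m,n)}\mu(r)\,\overline{\lambda_\Phi}(m/r)\,\lambda_\Phi(n/r),\qquad\mathcal B(m,n)\ll mn .
\end{equation}

A cusp form and all its derivatives decrease rapidly on Siegel sets \cite[Section I.2]{MW95}. We need this in the following form.

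\begin{lem}\label{decay}
Let $D\in U(\mathfrak{gl}_3)$ and $N\ge0$. Uniformly in $u,v,x\in\R$,
\[
(D\Psi)\big(\n(u,v)\n_{32}(x)\y\big)\ll_{D,N}\min(y_0,y_0^{-1})^N\,(y_1^{-N}+y_1^{-2N}).
\]
\end{lem}

\begin{proof}
Let $\delta(g)$ be the minimum of $\|\mathbf mg\|^3/|\det g|$ over the nonzero rows $\mathbf m\in\Z^3$. Both $\delta(g)$ and $\delta({}^tg^{-1})$ are left $\Gamma_3$-invariant. If $g$ lies in a Siegel set and has diagonal part $\y$, they are $\gg(y_0^2y_1)^{-1}$ and $\gg(y_0y_1^2)^{-1}$ respectively. Rapid decrease therefore gives
\[
D\Psi(g)\ll\min\{\delta(g),\delta({}^tg^{-1})\}^N\qquad\text{for all }g .
\]
Now let $g=\n(u,v)\n_{32}(x)\y$. The second row of $g$ is $(0,y_0,0)$, and the first row of ${}^tg^{-1}$ is $((y_0y_1)^{-1},0,0)$. Hence $\delta(g)\le y_0/y_1$ and $\delta({}^tg^{-1})\le1/(y_0y_1^2)$.
\end{proof}

\subsection{Automorphic $L$-functions}
We have $\Lambda(s,\Phi)=L(s,\Phi)\prod_i\Gamma_\R(s+\alpha_i)=\Lambda(1-s,\wP)$. For $q\in\Q$, the function $L(s_0,q;\Phi)$ is entire and has a functional equation \cite[Section 3]{GL06}. By convexity it is $O(|s_0|^3)$ on $\sigma_0=\frac12$. By \eqref{hecke}, for $\sigma_0>2$,
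\begin{equation}\label{Lm}
L_m(s_0,q):=\sum_{n\ge1}\frac{\mathcal B(m,n)e(nq)}{n^{s_0}}=\sum_{r\mid m}\frac{\mu(r)\overline{\lambda_\Phi}(m/r)}{r^{s_0}}\,L(s_0,rq;\Phi).
\end{equation}
So $L_m(s_0,q)$ is also entire.

For $0<\theta\le1$ and $\re w>0$, Euler summation gives
\[
\zeta(w,\theta)=\theta^{-w}+\frac{\theta^{1-w}}{w-1}-w\int_0^\infty\frac{x-\lfloor x\rfloor}{(x+\theta)^{w+1}}\,dx .
\]
Thus $\zeta(w,\theta)$ has residue $1$ at $w=1$. Away from this pole, it is $O(|w|)$ on closed vertical strips in $\re w>0$.

Let $\phi$ be one of the $\phi_j$, or the completed Eisenstein series $E^*(\cdot\,;\mu)=\Lambda(1+2\mu)E(\cdot\,;\mu)$ with $0\neq\mu\in i\R$. Then $\phi$ is real-valued, its parameter $\mu$ is imaginary, and its $m$-th Fourier coefficient is $\lambda_\phi(|m|)|m|^{-1/2}W_\mu(|m|y)$ for $m\neq0$. We put
\[
\Lambda(s,\phi\otimes\wP):=\prod_\pm\prod_{i=1}^3\Gamma_\R(s\pm\mu-\alpha_i)\sum_{m,n\ge1}\frac{\lambda_\phi(m)\mathcal B(m,n)}{(mn^2)^s}.
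\]
In the Eisenstein case $\lambda_\phi(m)=m^\mu\sigma_{-2\mu}(m)$, and this function equals
\[
\Lambda(s+\mu,\wP)\Lambda(s-\mu,\wP)=\Lambda(s+\mu,\wP)\Lambda(1-s+\mu,\Phi).
\]

\subsection{Calculations on the Spectral Side}\label{spectral}
Define
\[
K(g):=\int_0^1\Psi(\n_{12}(u)g)\,e(-au)\,du,\qquad
d\nu_s:=a^{-\frac12}h(ay_1)(y_0^2y_1)^{s-\frac12}\,\frac{dy_0\,dy_1}{y_0y_1^2}.
\]
Integrals against $d\nu_s$ are over $(0,\infty)^2$.

\begin{prop}\label{spec}
For $0<\sigma<2$, we have $\mathfrak M_a(s)=\int K(\y)\,d\nu_s$.
\end{prop}

\begin{proof}
For $\tau=u+iy_1\in\mathfrak h$, put
\[
F_s(\tau):=\int_0^\infty\Psi(\n_{12}(u)\y)\,(y_0^2y_1)^{s-\frac12}\,\dx y_0 .
\]
This integrates $\Psi(\diag(g,1))(\det g)^{s-1/2}$ over the positive multiples of a matrix $g$ with $gi=\tau$, so it is $\Gamma_2$-invariant. Conjugation by $\diag(1,-1,-1)$ shows that it is even in $u$. By Lemma \ref{decay}, it is entire in $s$ and decreases rapidly at the cusp.

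For $\phi$ as above, the Rankin--Selberg integral \cite[Chapter 12]{Go06} is
\begin{equation}\label{RS}
\int_{\Gamma_2\backslash\mathfrak h}F_s\,\phi=\Lambda(s,\phi\otimes\wP).
\end{equation}
To verify the constant, take $\sigma$ large and unfold the expansion
\[
\Psi(g)=\sum_{\gamma\in U_2(\Z)\backslash\Gamma_2}\ \sum_{n\ge1}\ \sum_{m\ne0}\widehat\Psi_{(n,m)}(\diag(\gamma,1)g),
\]
where $U_2$ is the upper unipotent group. The pairs $\pm\gamma$ and $\pm m$ each give a factor $2$, and these cancel the $\frac14$ in \eqref{bump}.

By \eqref{KL}, the Poincar\'e series
\[
P(\tau):=\sum_{\gamma\in\pm U_2(\Z)\backslash\Gamma_2}h(a\im\gamma\tau)\,e(-a\re\gamma\tau)
\]
is bounded. Unfolding it gives
\[
\int_{\Gamma_2\backslash\mathfrak h}P=0,\qquad\int_{\Gamma_2\backslash\mathfrak h}P\phi=a^{\frac12}\lambda_\phi(a)H(\mu),\qquad\int_{\Gamma_2\backslash\mathfrak h}PF_s=a^{\frac12}\int K(\y)\,d\nu_s .
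\]
Apply Parseval's identity in $L^2(\Gamma_2\backslash\mathfrak h)$ to the last integral. The odd forms are orthogonal to $F_s$, and the series $E(\cdot\,;\mu)$ carry the measure $d\mu/4\pi i$. By \eqref{RS}, the expansion is $a^{1/2}\mathfrak M_a(s)$. It converges absolutely by Cauchy--Schwarz.
\end{proof}

\section{The Key Identity}\label{keysec}

In this section $0<\sigma<2$. From now on, $GL(2)$ is embedded in the \emph{lower right} corner of $GL(3)$. For a smooth left $\Gamma_3$-invariant function $G$ and a row $[c,m]\in\Z^2$, set
\[
G_{[c,m]}(g):=\int_0^1\!\!\int_0^1G(\n(u,v)g)\,e(cv-mu)\,du\,dv .
\]
For $\gamma\in\Gamma_2$ we have $\n(u,v)\gamma=\gamma\,\n((u,v)\gamma)$. Also, the determinant $cv-mu$ is unchanged when both $[c,m]$ and $(u,v)$ are multiplied by $\gamma$. Hence
\begin{equation}\label{equiv}
G_{[c,m]}(\gamma g)=G_{[c,m]\gamma}(g),\qquad G_{[c,m]}(\n(u,v)g)=e(mu-cv)\,G_{[c,m]}(g).
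\end{equation}
For $c\in\Z$ and $x\in\R$, define
\[
T_cG(x,\y):=G_{[c,a]}\big(\n_{32}(x-c/a)\,\y\big),\qquad f_c(x):=\int T_c\Psi(x,\y)\,d\nu_s .
\]

\begin{lem}\label{fc}
\
\begin{enumerate}
\item We have $f_{c+a}=f_c$ and $f_{-c}(-x)=f_c(x)$.
\item The function $f_c$ is $C^3$ in $x$ and holomorphic in $s$. For $k\le3$, it satisfies $f_c^{(k)}(x)\ll(1+|x|)^{-5}$ uniformly in $s$.
\item For every $x\in\R$,
\begin{equation}\label{period}
\int K(\n_{32}(x)\y)\,d\nu_s=\sum_{c\in\Z}f_c\Big(x+\frac ca\Big).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(1) The first identity is \eqref{equiv} with $\gamma=\n_{32}(1)$. For the second, conjugate the argument of $\Psi$ by $\diag(-1,-1,1)$. This sends $\n(u,v)\n_{32}(x)\y$ to $\n(u,-v)\n_{32}(-x)\y$.

(2) Matrix multiplication gives
\[
\n_{32}(t)\,\y=\y\,\n_{32}(ty_0),\qquad
\n_{32}(x')\,\y\,\n_{13}(t)=\n(-x'ty_0y_1,\,ty_0y_1)\,\n_{32}(x')\,\y .
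\]
Take $x'=x-c/a$, use \eqref{equiv}, and differentiate at $t=0$. We get
\[
\partial_xT_cG=y_0\,T_c(E_{32}G),\qquad T_c(E_{13}G)=-2\pi ia\,x\,y_0y_1\,T_cG .
\]
Therefore
\[
x^j\partial_x^kT_c\Psi=y_0^k\,(-2\pi ia\,y_0y_1)^{-j}\,T_c(E_{13}^jE_{32}^k\Psi).
\]
Apply Lemma \ref{decay} with $N=7$, for $j\in\{0,5\}$ and $k\le3$. This gives
\begin{equation}\label{major}
\partial_x^kT_c\Psi(x,\y)\ll\frac{(1+y_0^3)\,(1+(y_0y_1)^{-5})\,\min(y_0,y_0^{-1})^7\,(y_1^{-7}+y_1^{-14})}{(1+|x|)^5}.
\end{equation}
We also have $|d\nu_s|\ll\min(y_1,y_1^{-1})^\eta\,y_0^{2\sigma-1}y_1^{\sigma-3/2}\,\dx y_0\,\dx y_1$. Since $\eta>40$, the numerator in \eqref{major} is integrable, uniformly for $0<\sigma<2$. The claims follow by dominated convergence.

(3) The Fourier series of $v\mapsto K(\n_{13}(v)g)$, evaluated at $v=0$, is $K(g)=\sum_c\Psi_{[c,a]}(g)$. So $K(\n_{32}(x)\y)=\sum_cT_c\Psi(x+c/a,\y)$. By \eqref{major}, we may integrate term by term.
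\end{proof}

For $ij\in\{13,32\}$ and $G\in\{\Phi,\Psi\}$, put
\[
I_{ij}(s;G):=\int\!\!\int_0^1\!\!\int_0^1G\big(\n_{12}(u)\n_{ij}(x)\y\big)\,e(-au)\,du\,dx\,d\nu_s .
\]
Let $M_c(w,s):=\int_0^\infty f_c(x)x^w\,\dx x$. By Lemma \ref{fc}(2), this is holomorphic for $0<\re w<5$ and $0<\sigma<2$.

\begin{prop}\label{key}
For $0<\sigma<2$ and $0<\kappa<1$,
\begin{equation}\label{keyid}
\mathfrak M_a(s)=I_{13}(s;\Psi)+I_{32}(s;\Psi)+2\sum_{c=1}^a\int_{(\kappa)}\zeta\Big(w,\frac ca\Big)M_c(w,s)\,\frac{dw}{2\pi i}.
\end{equation}
\end{prop}

\begin{proof}
Put $x=0$ in \eqref{period}. By Proposition \ref{spec} and Lemma \ref{fc}(1),
\[
\mathfrak M_a(s)=f_0(0)+2\sum_{c=1}^a\sum_{k\ge0}f_c\Big(k+\frac ca\Big).
\]
By definition, $f_0(0)=I_{13}(s;\Psi)$. Three integrations by parts show that $M_c(w,s)\ll|w|^{-3}$ for $\kappa\le\re w\le\frac32$. So Mellin inversion and a contour shift give
\begin{align*}
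\sum_{k\ge0}f_c\Big(k+\frac ca\Big)&=\int_{(3/2)}\zeta\Big(w,\frac ca\Big)M_c(w,s)\,\frac{dw}{2\pi i}\\
&=M_c(1,s)+\int_{(\kappa)}\zeta\Big(w,\frac ca\Big)M_c(w,s)\,\frac{dw}{2\pi i}.
\end{align*}
To identify the residues, integrate \eqref{period} over $0\le x\le1$ and use Lemma \ref{fc}(1):
\begin{equation}\label{residue}
I_{32}(s;\Psi)=\sum_{c=1}^a\int_\R f_c(x)\,dx=2\sum_{c=1}^aM_c(1,s).
\end{equation}
This proves \eqref{keyid}.
\end{proof}

\section{Proof of Theorem \ref{main}}

We match the three terms of \eqref{keyid} with those of \eqref{recip}. For $m\ge1$, the function $t\mapsto\Psi_{[0,m]}(\n_{23}(t)\y)$ has period $1$ by \eqref{equiv}. By \eqref{coef}, its Fourier series is
\begin{equation}\label{series}
\Psi_{[0,m]}(\n_{23}(t)\y)=\sum_\pm\sum_{n\ge1}\frac{\mathcal B(m,n)}{mn}\,e(\pm nt)\,W(ny_0,my_1).
\end{equation}

\subsection{The Diagonal Main Term}

\begin{prop}\label{first}
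For $0<\sigma<2$, we have $I_{13}(s;\wP)=\mathcal D_a(s;\Phi)$.
\end{prop}

\begin{proof}
Both sides are holomorphic, so we may assume $\sigma>1$. Insert \eqref{series} into $I_{13}(s;\Psi)=\int\Psi_{[0,a]}(\y)\,d\nu_s$, and replace $(y_0,y_1)$ by $(y_0/n,y_1/a)$. This gives
\[
I_{13}(s;\Psi)=2a^{-s}L_a(2s,0)\int_0^\infty\!\!\int_0^\infty h(y_1)W(y_0,y_1)(y_0^2y_1)^{s-\frac12}\frac{dy_0\,dy_1}{y_0y_1^2}.
\]
By \eqref{hdef} and \eqref{bump}, the double integral is $\frac18$ of the $\mu$-integral in \eqref{diag}. The interchanges are justified by \eqref{Wbound}, \eqref{hecke} and $|K_\mu|\le K_0$ for $\mu\in i\R$. By \eqref{Lm} and multiplicativity, $L_a(2s,0)$ is $L(2s,\Phi)$ times the finite product in \eqref{diag}.
\end{proof}

\subsection{The Off-diagonal Main Term}

\begin{prop}\label{second}
For $0<\sigma<1$, we have $I_{32}(s;\wP)=\mathcal D_a(1-s;\wP)$.
\end{prop}

\begin{proof}
Consider the automorphism
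\[
\iota(g):=\omega\,{}^tg^{-1}\omega^{-1},\qquad\omega:=\begin{psmallmatrix}0&-1&0\\1&0&0\\0&0&1\end{psmallmatrix}\in\Gamma_3\cap SO(3).
\]
We have $\wP=\Phi\circ\iota$, and
\[
\iota(\n_{12}(u))=\n_{12}(u),\qquad\iota(\n_{32}(x))=\n_{13}(x),\qquad\iota(\y)=\diag\big(y_0^{-1},(y_0y_1)^{-1},1\big).
\]
The last map is $(y_0,y_1)\mapsto((y_0y_1)^{-1},y_1)$. It inverts $y_0^2y_1$, so it carries $d\nu_s$ to $d\nu_{1-s}$. Hence $I_{32}(s;\wP)=I_{13}(1-s;\Phi)$. Now apply Proposition \ref{first} with $\Phi$ and $\wP$ interchanged.
\end{proof}

\subsection{The Dual Moment}\label{dualsec}

\begin{prop}\label{third}
Let $c/a=\ell/d$ in lowest terms, with $d\ge1$. Suppose that $0<\re w\le1$ and $\frac12\re w<\sigma<2$, and put $s_0=2s-w$. Then
\[
M_c(w,s)=\frac{a^{-s}}8\,d^{2s_0-1}\sum_\pm L_{a/d}\Big(s_0,\mp\frac{\bar\ell}d\Big)\FH(s_0,s).
\]
\end{prop}

\begin{proof}
Fix $w$. Both sides are holomorphic in $s$ by Lemmas \ref{Fhol} and \ref{fc}. So we may assume $\sigma>\frac32$, and then $\sigma_0>2$.

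Let $m=a/d$ and $\gamma=\begin{psmallmatrix}(1-\ell\bar\ell)/d&-\bar\ell\\ \ell&d\end{psmallmatrix}\in\Gamma_2$. Since $[c,a]=[0,m]\gamma$, equation \eqref{equiv} gives
\[
T_c\Psi(x,\y)=\Psi_{[0,m]}\big(\gamma\,\n_{32}(x-\ell/d)\,\y\big).
\]
Put $\xi=xy_0$, $\rho=\sqrt{1+\xi^2}$ and $Y=y_0/(d\rho)^2$. The argument of $\Psi_{[0,m]}$ is block diagonal. Its upper entry is $y_0y_1=d\rho\cdot Y\cdot d\rho y_1$, and its lower block is
\[
\begin{pmatrix}1/d&-\bar\ell\\0&d\end{pmatrix}\begin{pmatrix}y_0&0\\\xi&1\end{pmatrix}
=d\rho\begin{pmatrix}Y&Y\xi-\bar\ell/d\\0&1\end{pmatrix}\cdot\frac1\rho\begin{pmatrix}1&-\xi\\\xi&1\end{pmatrix}.
\]
We may discard the scalar $d\rho$ and the rotation on the right. Then \eqref{series} yields
\[
T_c\Psi(x,\y)=\sum_\pm\sum_{n\ge1}\frac{\mathcal B(m,n)}{mn}\,e\Big(\mp\frac{n\bar\ell}d\Big)\,e(\pm nY\xi)\,W(nY,a\rho y_1).
\]
Integrate this against $x^w\,\dx x\,d\nu_s$. In the $n$-th term, first replace $x$ by $\xi$. Then, for fixed $\xi$, replace $(y_0,y_1)$ by $(X,Z)=(nY,a\rho y_1)$. Each step is a dilation, and the measure becomes
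\[
a^{1-s}\Big(\frac{d^2}n\Big)^{s_0-1}h(Z/\rho)\,\xi^{2s-s_0}\rho^{2s_0-s-\frac12}X^{s_0-1}Z^{s-\frac32}\,\dx\xi\,\dx X\,\dx Z .
\]
By \eqref{transform}, the term indexed by $(\pm,n)$ therefore contributes
\[
\frac{a^{-s}}8\,d^{2s_0-1}\,\frac{\mathcal B(m,n)\,e(\mp n\bar\ell/d)}{n^{s_0}}\,\FH(s_0,s).
\]
The same computation with absolute values converges, by Lemma \ref{Fhol}, \eqref{hecke} and $\sigma_0>2$. This justifies the termwise integration, and summing over $n$ finishes the proof.
\end{proof}

\subsection{Concluding Theorem \ref{main}}
The condition $\frac14<\sigma<\frac34$ says exactly that $\kappa:=2\sigma-\frac12$ lies in $(0,1)$. Use this $\kappa$ in \eqref{keyid}, so that $s_0=2s-w$ runs over the line $\sigma_0=\frac12$. Propositions \ref{first} and \ref{second} give the two main terms.

As $c$ runs from $1$ to $a$, the fraction $c/a$ runs over the reduced fractions $\ell/d$ with $d\mid a$ and $1\le\ell\le d$. So Proposition \ref{third}, \eqref{Lm} and \eqref{calL} give
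\[
2\sum_{c=1}^a\zeta\Big(w,\frac ca\Big)M_c(w,s)=\frac{a^{-s}}4\sum_\pm\mathcal L^{(a)}_\pm(s_0,s;\Phi)\,\FH(s_0,s).
\]
For fixed $s$, we have $\mathcal L_\pm^{(a)}(s_0,s;\Phi)\ll|s_0|^4$ on this line. By Lemma \ref{Fhol}, each sign gives an absolutely convergent integral. This proves \eqref{recip}. \qed

\section{Concluding Remarks}

Neither of the following remarks is used in the proof.

\subsection{A Check on the Constant}\label{check}
In the Kuznetsov formula \cite[Theorem 16.3]{IK04}, the weights $|\rho_j(1)|^2/\cosh\pi t_j$ correspond to the diagonal density $\pi^{-2}t\tanh(\pi t)\,dt$ on $\R$. In our notation, $\mu=it$, $|\rho_j(1)|^2=4/\langle\phi_j,\phi_j\rangle$ and $|\Gamma(it)|^{-2}=t\sinh(\pi t)/\pi$. Restricting to even forms halves the diagonal. So the weights $1/\langle\phi_j,\phi_j\rangle$ in \eqref{moment} correspond to the density
\[
\frac14\,|\Gamma(\mu)|^{-2}\,\frac{d\mu}{2\pi i}.
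\]
This agrees with \eqref{diag} and Remark \ref{norm}(3).

\subsection{The Functional Relations for the Residue}
The two identities that we avoided can be read off from the argument. Let
\[
\mathcal R_a(s):=\sum_{d\mid a}d^{4s-3}\ \sideset{}{^*}\sum_{\ell\bmod d}L_{a/d}\Big(2s-1,\frac\ell d\Big).
\]
Combine \eqref{residue}, Proposition \ref{second}, and Proposition \ref{third} at $w=1$. For $\frac12<\sigma<1$, we get
\[
\frac{a^{-s}}4\,\mathcal R_a(s)\sum_\pm\FH(2s-1,s)=\mathcal D_a(1-s;\wP).
\]
When $a=1$, the functional equation of $L(s,\Phi)$ turns this into an evaluation of $\sum_\pm\FH(2s-1,s)$, which is the role of \cite[Theorem 1.2]{Kw24}. Dividing the general case by the case $a=1$, for any $H$ for which the latter is nonzero, gives
\[
\mathcal R_a(s)=a^{2s-1}L(2s-1,\Phi)\prod_{p^k\|a}\Big\{\lambda_\Phi(p^k)-\frac{\lambda_\Phi(p^{k-1})}{p^{2(1-s)}}\Big\}.
\]
This is the arithmetic identity of \cite[Section 4.4]{Kw25}. Both are thus consequences of the involution $\iota$.

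\end{document}
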